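\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remk}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\La}{\Lambda}
\newcommand{\wLa}{\widetilde{\Lambda}}
\newcommand{\I}{\widetilde{I}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\DDb}{\mathsf{D}^{\rm b}}
\newcommand{\KKb}{\mathsf{K}^{\rm b}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\ul}{\underline}
\newcommand{\Br}{\mathrm{Br}^{+}}
\newcommand{\op}{\mathrm{op}}
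\newcommand{\dsilt}[1]{#1\text{\rm -silt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\Md}{\mathsf{Mod}}

\begin{document}
\title[Three-term silting complexes over preprojective algebras]{Classifying three-term silting complexes over preprojective algebras of Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the three-term silting complexes over every preprojective algebra of Dynkin type by explicit pairs of elements of the Weyl group, and we identify their partial order with divisibility in the braid monoid. The pairs with trivial first entry give Mizuno's classification of support $\tau$-tilting modules. The main tool is a formula for the endomorphism algebra of a two-term silting complex in terms of the Demazure product. We also prove that three is the largest number of terms for which a finite classification exists in all types: in types $A_n$ ($n\geq4$), $D_n$ ($n\geq5$ odd) and $E_6$ there are infinitely many four-term silting complexes.
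\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The representation theory of a preprojective algebra is closely tied to the combinatorics of its Weyl group. For a non-Dynkin quiver, each element $w$ of this group defines an ideal $I_w$ which is a tilting module \cite{IR,BIRS}. For a Dynkin quiver $Q$, with preprojective algebra $\La$ and Weyl group $W$, Mizuno \cite{M} proved that the ideals $I_w$ are exactly the basic support $\tau$-tilting $\La$-modules, and that their partial order is opposite to the weak order. By \cite{AIR}, this is a classification of the two-term silting complexes over $\La$.

The two-term classification has been carried over to symmetrizable Cartan matrices \cite{FG} and to affine quivers \cite{KM}. For longer complexes the following is known. Aihara and Mizuno \cite{AM} parametrized the tilting complexes over $\La$ by the braid group of a folded graph. In types $A_1$, $D_{2m}$, $E_7$ and $E_8$ every silting complex is tilting \cite{AK,AD}, so this accounts for all silting complexes. The whole braid group also parametrizes the silting objects of the derived preprojective algebra \cite{MY}. In the remaining types, the silting theory of $\La$ itself behaves differently. Kase \cite{K} recently proved that $\La$ is silting-discrete in type $A_3$, but not in types $A_n$ ($n\geq4$), $D_n$ ($n\geq5$ odd) and $E_6$.

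Thus, in the last three cases, the set $\dsilt{d}\,\La$ of $d$-term silting complexes is infinite for large $d$. In this paper we find out exactly how far Mizuno's theorem extends: we classify $\dsilt{3}\,\La$ in all types, and we show that $\dsilt{4}\,\La$ is infinite in those three cases.

We need some notation. Let $w_0$ be the longest element of $W$, let $\leq$ be the Bruhat order and $*$ the Demazure product, and let $\Des_L(w)$ and $\Des_R(w)$ be the sets of left and right descents of $w$. Put
$$\delta(w):=w*(w_0w^{-1}).$$
We call a pair $(v,w)\in W\times W$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\Des_R(v)\subset\Des_L(w)$, and
\item[(A2)] $v\leq (sv)*\delta(w)$ for every $s\in\Des_L(v)$.
\end{itemize}
Let $\Adm W$ be the set of admissible pairs, and let $\ul{w}$ be the lift of $w$ to the positive braid monoid $\Br$. Finally, let $\wLa$ be the completed preprojective algebra of the extended Dynkin quiver, and $\I_w\subset\wLa$ the preimage of $I_w$. Our main result is the following.

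\begin{thm}[Theorems \ref{bijection} and \ref{order}]\label{intro main}
Let $Q$ be a Dynkin quiver and $\La$ its preprojective algebra.
\begin{itemize}
\item[(a)] There is a bijection
$$\Adm W\longrightarrow\dsilt{3}\,\La,\qquad (v,w)\mapsto T_{v,w}:=\I_v\Lt_{\wLa}\I_w\Lt_{\wLa}\La.$$
\item[(b)] For admissible pairs, $T_{v,w}\geq T_{v',w'}$ holds if and only if $\ul{v}\,\ul{w}$ is a right divisor of $\ul{v'}\,\ul{w'}$ in $\Br$.
\end{itemize}
\end{thm}

Every pair $(1,w)$ is admissible, and $T_w:=T_{1,w}$ is the two-term silting complex with $H^0(T_w)=I_w$. So Theorem \ref{intro main} restricts to the bijection and the anti-isomorphism of posets in \cite{M}, which are also an input of our proof. Condition (A1) says that $\ul{v}\,\ul{w}$ is in Garside normal form, as one expects from \cite{BT,AM,MY}. Condition (A2) holds automatically in types $A_1$, $D_{2m}$, $E_7$ and $E_8$, and it is the new feature of the other types. It comes from the next result.

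\begin{thm}[Theorem \ref{endo}]
For every $w\in W$ we have $\End(T_w)\cong\La/I_{\delta(w)}$.
\end{thm}

Theorem \ref{intro main} is optimal in the following sense.

\begin{thm}[Theorem \ref{four}]\label{intro four}
If $Q$ is of type $A_n$ with $n\geq4$, $D_n$ with $n\geq5$ odd, or $E_6$, then $\dsilt{4}\,\La$ is infinite.
\end{thm}

The failure of silting-discreteness in these types is due to \cite[Theorem A.1]{K}. What Theorems \ref{intro main} and \ref{intro four} add to it is the exact number of terms at which finiteness is lost. Together with the known silting-discrete cases, they settle the finiteness problem for all $Q$ and all $d$.

\begin{cor}[Corollary \ref{finiteness}]
The set $\dsilt{d}\,\La$ is finite if and only if $d\leq3$ or $Q$ is of type $A_1$, $A_2$, $A_3$, $D_{2m}$, $E_7$ or $E_8$.
\end{cor}

The paper is arranged as follows.

Section \ref{preli} collects the facts that we quote on Weyl groups, preprojective algebras and silting complexes.

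In section \ref{three}, we compute $\End(T_w)$, describe the silting complexes between $T_w$ and $T_w[1]$, and prove Theorem \ref{intro main}.

In section \ref{sec four}, we prove Theorem \ref{intro four} by one construction which covers all three cases.

In section \ref{further}, we apply these results to $t$-structures.

\medskip
\textbf{Notations.}
We work over an algebraically closed field $K$, and modules are right modules. For a ring $A$, the categories of all modules, of finitely generated modules and of finitely generated projective modules are $\Md A$, $\md A$ and $\proj A$. For a module $M$, the factor modules of finite direct sums of copies of $M$ form the subcategory $\Fac M$. Paths are composed from left to right, so an arrow $i\to j$ acts on $M$ as a map $Me_i\to Me_j$. A \emph{brick} is an object with endomorphism ring $K$. Unadorned $\Hom$ and $\End$ are taken in the derived category, and unadorned tensor products are taken over $\wLa$.

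%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{preli}

\subsection{Weyl groups and braid monoids}
Let $Q$ be a Dynkin quiver with vertices $1,\ldots,n$, and let $W$ be its Weyl group, with generators $s_1,\ldots,s_n$ and length function $\ell$. We put
$$\Des_L(w):=\{s_i\mid \ell(s_iw)<\ell(w)\},\qquad \Des_R(w):=\{s_i\mid \ell(ws_i)<\ell(w)\}.$$
The \emph{left weak order} is given by $u\leq_Lw$ if $\ell(w)=\ell(wu^{-1})+\ell(u)$. The \emph{Demazure product} is the associative product $*$ on $W$, with unit $1$, such that $s_i*w$ is the longer of $w$ and $s_iw$.

The \emph{positive braid monoid} $\Br$ has generators $\ul{s_1},\ldots,\ul{s_n}$, subject to the braid relations only. For a reduced expression $w=s_{i_1}\cdots s_{i_k}$, the element $\ul{w}:=\ul{s_{i_1}}\cdots\ul{s_{i_k}}$ depends only on $w$. We call $b$ a \emph{right divisor} of $b'$ if $b'=cb$ for some $c\in\Br$.

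\begin{lemm}\label{normal form}
For any $v,w\in W$, there is a pair $(v',w')$ which satisfies {\rm(A1)} and $\ul{v}\,\ul{w}=\ul{v'}\,\ul{w'}$.
\end{lemm}

\begin{proof}
If $s\in\Des_R(v)\setminus\Des_L(w)$, replace $(v,w)$ by $(vs,sw)$. This keeps the braid and shortens the first entry, so the process stops.
\end{proof}

\subsection{Preprojective algebras}
The preprojective algebra of $Q$ is
$$\La=K\overline{Q}\Big/\Big\langle\sum_{a}(aa^*-a^*a)\Big\rangle,$$
where $\overline{Q}$ is the double quiver and $a$ runs over the arrows of $Q$. It is finite dimensional and selfinjective. Let $I_i:=\La(1-e_i)\La$ and $S_i:=\La/I_i$. The Nakayama permutation $\nu$ is defined by $\operatorname{Soc}(e_i\La)\cong S_{\nu(i)}$. It is the nontrivial automorphism of the graph in types $A_n$ ($n\geq2$), $D_n$ ($n$ odd) and $E_6$, and the identity otherwise. For $n\geq2$ there is an exact sequence
\begin{equation}\label{periodic}
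0\to S_{\nu(i)}\to e_i\La\to\bigoplus_{k\sim i}e_k\La\to e_i\La\to S_i\to0,
\end{equation}
where $k$ runs over the neighbours of $i$ and the two middle maps are given, up to signs, by the arrows between $i$ and $k$ \cite{BBK}.

For a reduced expression $w=s_{i_1}\cdots s_{i_k}$, the ideal $I_w:=I_{i_1}\cdots I_{i_k}$ depends only on $w$. Since $I_i^2=I_i$, we have
\begin{equation}\label{demazure}
I_uI_w=I_{u*w}\qquad(u,w\in W).
\end{equation}
We write $\TT_w:=\Fac I_w\subset\md\La$.

\begin{thm}\label{mizuno}
\begin{itemize}
\item[(a)] {\rm\cite[Theorems 2.21 and 2.30, Proposition 4.2]{M}} The map $w\mapsto I_w$ is a bijection from $W$ to the basic support $\tau$-tilting $\La$-modules, and $w\mapsto\TT_w$ is a bijection from $W$ to the torsion classes in $\md\La$. We have $\TT_u\supset\TT_w$ if and only if $u\leq_Lw$. In particular $I_{w_0}=0$.
\item[(b)] {\rm\cite[Lemma 6.5]{ORT}} We have $I_u\supset I_w$ if and only if $u\leq w$.
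\end{itemize}
\end{thm}

As in \cite{M,AM}, we also use the extended Dynkin quiver obtained by adding a vertex $0$ to $Q$. Let $\wLa$ be its completed preprojective algebra, and define $\I_i=\wLa(1-e_i)\wLa$ and $\I_w$ ($w\in W$) as above. Each $\I_w$ contains $e_0$, and
$$\La=\wLa/\langle e_0\rangle,\qquad I_w=\I_w/\langle e_0\rangle,\qquad \I_{w_0}=\langle e_0\rangle.$$

\begin{thm}[\cite{IR}, {\cite[Section III.1]{BIRS}}]\label{birs}
Let $u,w\in W$.
\begin{itemize}
\item[(a)] $\I_w$ is a tilting $\wLa$-module of projective dimension at most one, and left multiplication gives $\wLa\cong\End_{\wLa}(\I_w)$. Hence $-\Lt\I_w$ is an autoequivalence of $\DD(\Md\wLa)$ and of $\KKb(\proj\wLa)$.
\item[(b)] If $\ell(uw)=\ell(u)+\ell(w)$, then multiplication gives an isomorphism $\I_u\Lt\I_w\cong\I_{uw}$ in the derived category of bimodules.
\end{itemize}
\end{thm}

\subsection{Silting complexes and torsion classes}
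Let $A$ be a finite dimensional algebra. For $M,N\in\DDb(\md A)$, we write $M\geq N$ if $\Hom(M,N[k])=0$ for all $k>0$. A complex $P\in\KKb(\proj A)$ is \emph{silting} if $P\geq P$ and $P$ generates $\KKb(\proj A)$ as a thick subcategory. We identify silting complexes $P$ and $P'$ when $\add P=\add P'$, so each class has a unique basic representative. Then $\geq$ is a partial order on silting complexes, and they all have the same number of non-isomorphic indecomposable summands \cite{AI}. For a silting complex $P$ and $d\geq1$, put
$$\dsilt{d}_P\,A:=\{T\text{ silting}\mid P\geq T\geq P[d-1]\},\qquad \dsilt{d}\,A:=\dsilt{d}_A\,A.$$
The elements of $\dsilt{d}\,A$ are the silting complexes with terms in degrees $1-d,\ldots,0$. The algebra $A$ is \emph{silting-discrete} if all these sets are finite.

Fix a basic silting complex $P$, and put $B:=\End(P)$ and $F:=\Hom(P,-)$. Let $\DD_P^{\leq0}$ (respectively, $\DD_P^{\geq0}$) consist of the $N\in\DDb(\md A)$ with $F(N[k])=0$ for all $k>0$ (respectively, $k<0$).

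\begin{thm}\label{general}
\begin{itemize}
\item[(a)] {\rm\cite[Lemma 5.3, Theorem 6.1, Section 7]{KY}} The pair $(\DD_P^{\leq0},\DD_P^{\geq0})$ is a bounded $t$-structure, and $F$ restricts to an equivalence from its heart $\HH_P$ to $\md B$. This gives a bijection from silting complexes to bounded $t$-structures with length heart, and $P\geq P'$ if and only if $\DD_P^{\leq0}\supset\DD_{P'}^{\leq0}$.
\item[(b)] {\rm\cite[Theorem 0.2]{IJY}, \cite[Theorem 2.7]{AIR}} The map $M\mapsto\Fac FM$ is a bijection from $\dsilt{2}_P\,A$ to the functorially finite torsion classes in $\md B$.
\item[(c)] {\rm\cite{DIJ}} There are finitely many functorially finite torsion classes in $\md B$ if and only if all torsion classes are functorially finite, if and only if there are finitely many bricks in $\md B$ up to isomorphism. In this case $B$ is called \emph{$\tau$-tilting finite}.
\end{itemize}
\end{thm}

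A silting complex $M$ lies in $\dsilt{2}_P\,A$ if and only if there is a triangle
\begin{equation}\label{presentation}
P^1\to P^0\to M\to P^1[1]\qquad(P^0,P^1\in\add P),
\end{equation}
and then there is also a triangle $P\to M^0\to M^1\to P[1]$ with $M^0,M^1\in\add M$ \cite[Section 2]{IJY}. For any object $M$ with a triangle (\ref{presentation}) and any $N\in\DD_P^{\leq0}$, the long exact sequence gives $\Hom(M,N[k])=0$ for $k\geq2$ and
\begin{equation}\label{coker}
\Hom(M,N[1])\cong\Cok\big(\Hom_B(FP^0,FN)\to\Hom_B(FP^1,FN)\big).
\end{equation}
We record two standard consequences.

\begin{lemm}\label{compare}
Let $M\in\dsilt{2}_P\,A$.
\begin{itemize}
\item[(a)] For $N\in\DD_P^{\leq0}$, we have $M\geq N$ if and only if $FN\in\Fac FM$. In particular, the bijection of Theorem \ref{general} {\rm(b)} is an isomorphism of posets.
\item[(b)] For $N\in\DD_P^{\geq0}$, we have $\Hom(M,N[k])=0$ for $k<0$, and $\Hom(M,N)\cong\Hom_B(FM,FN)$.
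\end{itemize}
\end{lemm}

\begin{proof}
(a) The $B$-modules $L$ such that $\Hom_B(FP^0,L)\to\Hom_B(FP^1,L)$ is surjective are closed under direct sums and factor modules. They include $FM$ by (\ref{coker}). This proves the ``if'' part. Conversely, if $M\geq N$, then $\Hom(M^1,N[1])=0$. So every morphism $P\to N$ factors through $M^0$, and $FN\in\Fac FM$.

(b) Apply $\Hom(-,N[k])$ to (\ref{presentation}), and use that $FP^1\to FP^0\to FM\to0$ is exact.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three-term silting complexes and the Weyl group}\label{three}
In this section we prove Theorem \ref{intro main}. From now on, $Q$ is a Dynkin quiver and $\La$ is its preprojective algebra.

For $b=\ul{s_{i_1}}\cdots\ul{s_{i_k}}\in\Br$, put $\I_b:=\I_{i_1}\Lt\cdots\Lt\I_{i_k}$. By Theorem \ref{birs}, this complex of bimodules depends only on $b$ up to isomorphism, and $\I_{\ul{w}}\cong\I_w$. As a complex of right modules, it is isomorphic to a bounded complex over $\proj\wLa$ in degrees $\leq0$. Define
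$$G_b:=-\Lt\I_b\Lt\La\colon\KKb(\proj\wLa)\to\KKb(\proj\La),\qquad T_b:=G_b(\wLa).$$
Then $G_b(\I_c)\cong T_{cb}$ for $c\in\Br$. Since $\I_b$ generates $\KKb(\proj\wLa)$, the complex $T_b$ generates $\KKb(\proj\La)$. We abbreviate $G_w:=G_{\ul{w}}$, $T_w:=T_{\ul{w}}$ and $T_{v,w}:=T_{\ul{v}\,\ul{w}}$.

\subsection{Endomorphism algebras of two-term silting complexes}
The realization of the two-term silting complexes as $T_w$ is known from \cite{M,AM}. The point of this subsection is part (b) of the next theorem. We put $J_w:=I_{\delta(w)}$ and $B_w:=\La/J_w$.

\begin{thm}\label{endo}
Let $w\in W$.
\begin{itemize}
\item[(a)] $T_w$ is a basic two-term silting complex with $H^0(T_w)\cong I_w$.
\item[(b)] The map $\wLa=\End(\wLa)\to\End(T_w)$ given by $G_w$ induces an isomorphism $B_w\cong\End(T_w)$.
\item[(c)] Every simple $\La$-module is a $B_w$-module.
\end{itemize}
\end{thm}

\begin{proof}
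Put $u:=w_0w^{-1}$. Then $\ell(u)+\ell(w)=\ell(w_0)$, so $\I_u\Lt\I_w\cong\I_{w_0}=\langle e_0\rangle$. Applying $\I_w\Lt-$ to the exact sequence $0\to\langle e_0\rangle\to\wLa\to\La\to0$, we get a triangle
$$\I_w\Lt\I_u\Lt\I_w\xrightarrow{\ m\ }\I_w\xrightarrow{\ \eta\ }T_w\longrightarrow$$
in $\DD(\Md\wLa)$, where $\eta$ is the unit of the adjunction between $-\Lt\La$ and restriction. We also consider the triangle
$$\I_w\Lt\I_u\xrightarrow{\ \mu\ }\wLa\xrightarrow{\ \pi\ }C\longrightarrow$$
given by the multiplication $\mu$. It shows that $H^k(C)=0$ for $k>0$, and that $\pi$ induces $\wLa/\I_w\I_u\cong H^0(C)$.

Let $\Phi$ be the autoequivalence $-\Lt\I_w$. Both $m$ and $\Phi(\mu)$ are morphisms from $\I_w\Lt\I_u\Lt\I_w$, whose cohomology lies in degrees $\leq0$, to the module $\I_w$. Such a morphism is determined by the map it induces on $H^0$. In both cases this map is $x\otimes y\otimes z\mapsto xyz$. Hence $m=\Phi(\mu)$, and there is an isomorphism $T_w\cong\Phi(C)$ which identifies $\eta$ with $\Phi(\pi)$. Therefore
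$$\Hom_{\DD(\Md\La)}(T_w,T_w[k])\cong\Hom_{\DD(\Md\wLa)}(\Phi(\wLa),\Phi(C)[k])\cong H^k(C)$$
for all $k$. In particular $T_w$ is silting. For $k=0$ and $\lambda\in\wLa$, these isomorphisms send $G_w(\lambda)$ to $\eta\circ\Phi(\lambda)$ and then to the class of $\lambda$. Thus $\wLa\to\End(T_w)$ is surjective with kernel $\I_w\I_u$. This kernel contains $e_0$, and its image in $\La$ is $I_wI_u=J_w$ by (\ref{demazure}). This proves (b).

The algebra $B_w$ is basic, so $T_w$ is basic. As $T_w$ has $n$ indecomposable summands, $B_w$ has $n$ simple modules, which gives (c). Finally, $T_w$ is two-term by Theorem \ref{birs} (a). We have $\I_w\langle e_0\rangle=\langle e_0\rangle$ because $e_0\in\I_w$, so $H^0(T_w)=\I_w/\I_w\langle e_0\rangle=I_w$.
\end{proof}

By Theorems \ref{mizuno} and \ref{general}, every element of $\dsilt{2}\,\La$ is equal to $T_w$ for a unique $w$. We regard $\md B_w$ as a subcategory of $\md\La$, and we write $F_w:=\Hom(T_w,-)$.

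\begin{lemm}\label{value}
For $w\in W$ and $c\in\Br$, we have
$$T_w\geq T_{c\ul{w}}\qquad\text{and}\qquad F_w(T_{c\ul{w}})\cong H^0(T_c)/H^0(T_c)J_w.$$
\end{lemm}

\begin{proof}
Represent $\I_c$ by a bounded complex $X$ over $\proj\wLa$ in degrees $\leq0$. By brutal truncation, $T_{c\ul{w}}=G_w(X)$ is an iterated extension of the objects $G_w(X^{-k})[k]$ with $k\geq0$, and $G_w(X^{-k})\in\add T_w$. Since $T_w\geq T_w$, this gives the first assertion and an exact sequence
$$F_wG_w(X^{-1})\to F_wG_w(X^0)\to F_w(T_{c\ul{w}})\to0.$$
By Theorem \ref{endo} (b), $F_wG_w\cong-\otimes B_w$ on $\proj\wLa$. Hence $F_w(T_{c\ul{w}})\cong H^0(X)\otimes B_w\cong H^0(T_c)\otimes_\La B_w$.
\end{proof}

\subsection{Silting complexes between $T_w$ and $T_w[1]$}
In this subsection we fix $w\in W$ and determine $\dsilt{2}_{T_w}\La$. By Theorem \ref{endo}, this is a question about torsion classes of a factor algebra of $\La$. Restriction of torsion classes to factor algebras is studied in general in \cite{DIRRT}, and we prove the little that we need.

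\begin{lemm}\label{lift}
Let $\CC$ be a torsion class in $\md B_w$. Then
$$\overline{\CC}:=\{M\in\md\La\mid M/MJ_w\in\CC\}$$
is the largest torsion class $\TT$ in $\md\La$ with $\TT\cap\md B_w=\CC$.
\end{lemm}

\begin{proof}
Let $\FF\subset\md B_w$ be the torsion-free class corresponding to $\CC$. Then $\overline{\CC}=\{M\mid\Hom_\La(M,\FF)=0\}$, so it is a torsion class. Clearly $\overline{\CC}\cap\md B_w=\CC$. If $\TT\cap\md B_w=\CC$ and $M\in\TT$, then $M/MJ_w\in\CC$. Hence $\TT\subset\overline{\CC}$.
\end{proof}

\begin{prop}\label{interval}
For every $v\in W$, the complex $T_{v,w}$ belongs to $\dsilt{2}_{T_w}\La$, and the corresponding torsion class in $\md B_w$ is $\TT_v\cap\md B_w$. Moreover, $B_w$ is $\tau$-tilting finite.
\end{prop}

\begin{proof}
Take a projective resolution $0\to R^1\to R^0\to\I_v\to0$ over $\wLa$. It yields a triangle $G_w(R^1)\to G_w(R^0)\to T_{v,w}\to$ of the form (\ref{presentation}) for $P=T_w$. By Lemma \ref{value}, $L:=F_w(T_{v,w})\cong I_v/I_vJ_w$. Hence $\Hom(T_{v,w},T_{v,w}[k])=0$ for $k\geq2$, and (\ref{coker}) gives
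$$\Hom(T_{v,w},T_{v,w}[1])\cong\Cok\big(\Hom_{\wLa}(R^0,L)\to\Hom_{\wLa}(R^1,L)\big)=\Ext^1_{\wLa}(\I_v,L).$$
This vanishes, because $L$ is a factor module of the tilting module $\I_v$. So $T_{v,w}$ is silting and lies in $\dsilt{2}_{T_w}\La$. Its torsion class is $\Fac(I_v/I_vJ_w)=\TT_v\cap\md B_w$. The last assertion follows from Lemma \ref{lift} and Theorem \ref{mizuno} (a).
\end{proof}

Different elements $v$ can give the same complex $T_{v,w}$. To see when this happens, we use the layers $I_{s_iv}/I_v$, which were studied in \cite{AIRT} and which label the Hasse quiver of $W$ in \cite{IRRT}.

\begin{lemm}\label{layer}
Let $v\in W$ and $s_i\in\Des_L(v)$, and put $v':=s_iv$. Then
$$\TT_{v'}\cap\md B_w\neq\TT_v\cap\md B_w\quad\Longleftrightarrow\quad v\leq v'*\delta(w).$$
\end{lemm}

\begin{proof}
Put $L:=I_{v'}/I_v\neq0$. We first claim that
\begin{equation}\label{claim}
\{M\in\TT_{v'}\mid\Hom_\La(I_v,M)=0\}=\add L.
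\end{equation}
Let $\Phi$ be the autoequivalence $-\Lt\I_{v'}$. By Theorem \ref{birs} (b), it takes the inclusion $\I_i\to\wLa$ to the inclusion $\I_v\to\I_{v'}$. Hence $\Phi(S_i)\cong L$. Clearly $L\in\TT_{v'}$, and
$$\Hom_\La(I_v,L)=\Hom_{\wLa}(\I_v,L)\cong\Hom_{\wLa}(\I_i,S_i)=0,$$
since $\I_i^2=\I_i$ and $S_i\I_i=0$. Conversely, let $M$ belong to the left-hand side of (\ref{claim}). As $M$ is a factor module of a sum of copies of $\I_{v'}$, we have $\Ext^1_{\wLa}(\I_{v'},M)=0$. Thus $M\cong\Phi(N)$ for the finite dimensional module $N=\Hom_{\wLa}(\I_{v'},M)$. Then $\Hom_{\wLa}(\I_i,N)\cong\Hom_{\wLa}(\I_v,M)=0$, so $N\I_i=0$. Therefore $N\in\add S_i$ and $M\in\add L$, which proves the claim.

Now $\TT_v\subset\TT_{v'}$. By passing to torsion-free quotients with respect to $\TT_v$, we see that the two intersections differ if and only if the left-hand side of (\ref{claim}) contains a nonzero $B_w$-module. This means $LJ_w=0$, that is, $I_{v'}I_{\delta(w)}\subset I_v$. By (\ref{demazure}) and Theorem \ref{mizuno} (b), this is equivalent to $v\leq v'*\delta(w)$.
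\end{proof}

\begin{prop}\label{A2}
A pair $(v,w)$ satisfies {\rm(A2)} if and only if $\TT_v=\overline{\TT_v\cap\md B_w}$. Consequently, $v\mapsto T_{v,w}$ is a bijection
$$\{v\in W\mid(v,w)\text{ satisfies {\rm(A2)}}\}\longrightarrow\dsilt{2}_{T_w}\La.$$
\end{prop}

\begin{proof}
Put $\CC:=\TT_v\cap\md B_w$ and write $\overline{\CC}=\TT_u$. Then $u\leq_Lv$. If $u=v$, then for $s\in\Des_L(v)$ the class $\TT_{sv}$ is strictly larger than $\overline{\CC}$, so $\TT_{sv}\cap\md B_w\neq\CC$ by Lemma \ref{lift}. If $u\neq v$, then $u\leq_Lsv$ for some $s\in\Des_L(v)$. Hence $\TT_v\subset\TT_{sv}\subset\overline{\CC}$ and $\TT_{sv}\cap\md B_w=\CC$. So the first assertion follows from Lemma \ref{layer}.

It follows that every torsion class in $\md B_w$ is $\TT_v\cap\md B_w$ for exactly one $v$ such that $(v,w)$ satisfies (A2). Now apply Proposition \ref{interval} and Theorem \ref{general} (b).
\end{proof}

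\subsection{Bijection with admissible pairs}
We next attach to each three-term silting complex a distinguished interval which contains it. For $T\in\dsilt{3}\,\La$, define $\omega(T)\in W$ by requiring that $\TT_{\omega(T)}$ be the smallest torsion class containing $H^0(T)$. Part (b) below is a case of the reduction in \cite[Section 2]{AM}; we give a short direct proof.

\begin{lemm}\label{head}
Let $T\in\dsilt{3}\,\La$ and $w:=\omega(T)$.
\begin{itemize}
\item[(a)] For $u\in W$, we have $T_u\geq T$ if and only if $u\leq_Lw$.
\item[(b)] $T\in\dsilt{2}_{T_w}\La$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) By Lemma \ref{compare} (a) for $P=\La$, the relation $T_u\geq T$ means $H^0(T)\in\TT_u$, that is, $\TT_w\subset\TT_u$.

(b) By (a), it remains to show that $\Hom(T,T_w[k])=0$ for $k\geq2$. As $T$ has terms in degrees $-2,-1,0$, we have $\Hom(T,N)=0$ whenever the cohomology of $N$ lies in degrees $\leq-3$. This settles the case $k\geq3$. It also shows that
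$$\TT:=\{M\in\md\La\mid\Hom(T,M[2])=0\}$$
is a torsion class, and that $\Hom(T,N[2])\cong\Hom(T,H^0(N)[2])$ whenever the cohomology of $N$ lies in degrees $\leq0$. Taking $N=T$, we get $H^0(T)\in\TT$, and hence $I_w\in\TT$. Taking $N=T_w$, we get $\Hom(T,T_w[2])=0$.
\end{proof}

Note that $T_{v,w}\in\dsilt{3}\,\La$ for all $v,w\in W$, since $\La\geq T_w\geq T_{v,w}\geq T_w[1]\geq\La[2]$.

\begin{lemm}\label{A1}
We have $\omega(T_{v,w})=w$ if and only if $(v,w)$ satisfies {\rm(A1)}.
\end{lemm}

\begin{proof}
By Lemma \ref{head} (a), we have $w\leq_L\omega(T_{v,w})$, and the inequality is strict if and only if $T_{s_iw}\geq T_{v,w}$ for some $s_i\notin\Des_L(w)$. Let $s_i\notin\Des_L(w)$. Then $T_{s_iw}=T_{s_i,w}$. By Proposition \ref{interval} and Lemma \ref{compare} (a), the relation $T_{s_iw}\geq T_{v,w}$ is equivalent to
\begin{equation}\label{inclusion}
\TT_v\cap\md B_w\subset\TT_{s_i}.
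\end{equation}
Since $I_i$ is idempotent, $\TT_{s_i}=\{M\mid MI_i=M\}=\{M\mid\Hom_\La(M,S_i)=0\}$. Moreover $S_i\in\md B_w$ by Theorem \ref{endo} (c). So (\ref{inclusion}) holds if and only if $S_i\notin\TT_v$. This says that $I_vI_i=I_v$, that is, $s_i\in\Des_R(v)$.
\end{proof}

We can now prove the first half of the main result.

\begin{thm}\label{bijection}
The map $(v,w)\mapsto T_{v,w}$ is a bijection $\Adm W\to\dsilt{3}\,\La$.
\end{thm}

\begin{proof}
Let $T\in\dsilt{3}\,\La$ and $w:=\omega(T)$. By Lemma \ref{head} (b) and Proposition \ref{A2}, we have $T=T_{v,w}$ for a pair $(v,w)$ satisfying (A2). This pair satisfies (A1) by Lemma \ref{A1}. So the map is surjective. For an admissible pair $(v,w)$, the complex $T_{v,w}$ determines $w$ by Lemma \ref{A1}, and then it determines $v$ by Proposition \ref{A2}. So the map is injective.
\end{proof}

\begin{remk}
If $w$ commutes with $w_0$, then $\delta(w)=w*(w^{-1}w_0)=w_0$. Hence $B_w=\La$, and (A2) holds for every $v$. In types $A_1$, $D_{2m}$, $E_7$ and $E_8$ the element $w_0$ is central. There the admissible pairs are just the normal forms of the divisors of $\ul{w_0}^{\,2}$, in agreement with \cite{AM}.
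\end{remk}

\begin{exam}
Let $Q$ be of type $A_2$. Then
$$\delta(1)=\delta(w_0)=w_0,\quad\delta(s_1)=\delta(s_1s_2)=s_1s_2,\quad\delta(s_2)=\delta(s_2s_1)=s_2s_1.$$
There are $19$ pairs satisfying (A1). Four of them fail (A2), namely $(s_2s_1,s_1)$, $(s_2s_1,s_1s_2)$ and their images under $1\leftrightarrow2$. So $\La$ has $15$ three-term silting complexes. Put $P_i:=e_i\La$, and let $X_1:=(P_1\to P_2)$ and $X_2:=(P_2\to P_1)$ be the indecomposable complexes in degrees $-1,0$. The six pairs $(v,w_0)$ give the shifts by $[1]$ of the two-term silting complexes, and $(1,1)$ gives $\La$. The remaining eight are as follows.
\[\begin{array}{|c|c|c|c|c|}
\hline
w&s_1&s_1s_2&s_2&s_2s_1\\ \hline
v=1&X_1\oplus P_2&X_2\oplus P_2[1]&X_2\oplus P_1&X_1\oplus P_1[1]\\ \hline
v\in\Des_L(w)&X_1[1]\oplus P_2&X_2\oplus P_2[2]&X_2[1]\oplus P_1&X_1\oplus P_1[2]\\ \hline
\end{array}\]
\end{exam}

\subsection{Partial orders}
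Finally we compare the order on $\dsilt{3}\,\La$ with divisibility in $\Br$.

\begin{thm}\label{order}
Let $(v,w)$ and $(v',w')$ be admissible pairs. Then $T_{v,w}\geq T_{v',w'}$ if and only if $\ul{v}\,\ul{w}$ is a right divisor of $\ul{v'}\,\ul{w'}$.
\end{thm}

\begin{proof}
Suppose that $\ul{v'}\,\ul{w'}=c\,\ul{v}\,\ul{w}$ with $c\in\Br$. Then $T_{v',w'}\cong G_{\ul{v}\,\ul{w}}(\I_c)$ is an iterated extension of objects of $\add T_{v,w}[k]$ with $k\geq0$. Hence $T_{v,w}\geq T_{v',w'}$.

Conversely, suppose that $T_{v,w}\geq T_{v',w'}$. Then $T_w\geq T_{v',w'}$, so $w\leq_Lw'$ by Lemmas \ref{head} (a) and \ref{A1}. Write $\ul{w'}=\ul{y}\,\ul{w}$ with $y\in W$, and put $c:=\ul{v'}\,\ul{y}$. Thus $\ul{v'}\,\ul{w'}=c\,\ul{w}$, and we have to show that $\ul{v}$ is a right divisor of $c$.

Apply Lemma \ref{compare} (a) with $P=T_w$ to the relation $T_{v,w}\geq T_{c\ul{w}}$. By Lemma \ref{value} and Proposition \ref{interval}, we obtain
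$$H^0(T_c)/H^0(T_c)J_w\in\TT_v\cap\md B_w.$$
Since $(v,w)$ satisfies (A2), Proposition \ref{A2} gives $H^0(T_c)\in\TT_v$. By Lemma \ref{normal form}, we can write $c=\ul{x}\,\ul{z}$ for a pair $(x,z)$ satisfying (A1). By Lemma \ref{A1}, $\TT_z$ is the smallest torsion class containing $H^0(T_{x,z})=H^0(T_c)$. Hence $\TT_z\subset\TT_v$, that is, $v\leq_Lz$. So $\ul{v}$ is a right divisor of $\ul{z}$, and therefore of $c$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Four-term silting complexes}\label{sec four}
This section is devoted to the following result.

\begin{thm}\label{four}
Let $Q$ be of type $A_n$ with $n\geq4$, $D_n$ with $n\geq5$ odd, or $E_6$. Then there exists $T\in\dsilt{3}\,\La$ such that $\End(T)$ is not $\tau$-tilting finite. In particular, $\dsilt{4}\,\La$ is infinite.
\end{thm}

We will find two orthogonal bricks with a two-dimensional extension space in the heart of a three-term silting complex. The next lemma, valid in every Dynkin type, places objects in such a heart. It adapts an argument of Hara and Wemyss for silting-discrete algebras \cite{HW1}, \cite[Proposition 1.6.11]{HW2}. Proposition \ref{interval} takes the place of their finiteness hypothesis.

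\begin{lemm}\label{heart}
Let $M\in\DDb(\md\La)$ have cohomology in degrees $-2,-1,0$, and assume that $\Hom(M,M[k])=0$ for $k<0$. Then $M\in\HH_T$ for some $T\in\dsilt{3}\,\La$.
\end{lemm}

\begin{proof}
Let $P$ be a basic silting complex such that $B=\End(P)$ is $\tau$-tilting finite, and put $F=\Hom(P,-)$. Suppose that $M\in\DD_P^{\leq0}$ and $M[-r]\in\DD_P^{\geq0}$ for some $r\geq1$. We claim that there is $P'\in\dsilt{2}_P\,\La$ with $M\in\DD_{P'}^{\leq0}$ and $M[1-r]\in\DD_{P'}^{\geq0}$.

By Theorem \ref{general}, we can choose $P'$ such that $\Fac FP'$ is the smallest torsion class containing $FM$. Then $M\in\DD_{P'}^{\leq0}$ by Lemma \ref{compare} (a). Since $M\in\DD_P^{\leq0}$ and $M[-r]\in\DD_P^{\geq0}$, we have
$$\Hom_B(FM,F(M[-r]))\cong\Hom(M,M[-r])=0.$$
It follows that $\Hom_B(FP',F(M[-r]))=0$. By Lemma \ref{compare} (b), we get $\Hom(P',M[k])=0$ for all $k\leq-r$. This proves the claim.

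Apply the claim to $P=\La$ and $r=2$. The resulting complex is $T_w$ for some $w\in W$, and $\End(T_w)\cong B_w$ is $\tau$-tilting finite. So we can apply the claim again to $P=T_w$ and $r=1$. This yields $T\in\dsilt{2}_{T_w}\La\subset\dsilt{3}\,\La$ with $M\in\HH_T$.
\end{proof}

Now let $Q$ be as in Theorem \ref{four}. We choose a vertex $i$ and an orientation of the path from $i$ to $j:=\nu(i)$, as follows.
\begin{itemize}
\item In type $A_n$, take $i=1$, $j=n$ and the orientation $1\to2\leftarrow3\to4\to\cdots\to n$.
\item In type $D_n$, let $i$ and $j$ be the ends of the two short arms. In type $E_6$, let them be the ends of the two long arms. In both cases, orient the path linearly from $i$ to $j$.
\end{itemize}
In each case $i$ and $j$ are distinct and not adjacent, $i$ is a source and $j$ is a sink.

Let $Z$ be the representation of $\overline{Q}$ which has $K$ at the vertices of the path and $0$ elsewhere, in which the chosen arrows act as the identity and all other arrows act as zero. All paths $aa^*$ and $a^*a$ act as zero, so $Z$ is a $\La$-module. It is clearly a brick.

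Moreover, $Z$ is not projective. In type $A_n$ its top is $S_1\oplus S_3$. In the other two cases it vanishes at some vertex. An indecomposable projective $e_k\La$ does not, because $\La$ surjects onto the path algebra of the tree oriented away from $k$.

\begin{lemm}\label{ext}
\begin{itemize}
\item[(a)] $\Ext^k_\La(S_i,S_j)$ is zero for $k=0,1,2,4$ and one-dimensional for $k=3$.
\item[(b)] $\Ext^k_\La(S_i,Z)$ and $\Ext^k_\La(Z,S_j)$ are zero for $k=0,1$ and one-dimensional for $k=2$.
\end{itemize}
\end{lemm}

\begin{proof}
Splicing the sequences (\ref{periodic}) for $i$ and $j$ gives a projective resolution of $S_i$. Hence $\Ext^*_\La(S_i,N)$ is the cohomology of the complex
$$Ne_i\xrightarrow{d^0}\bigoplus_{k\sim i}Ne_k\xrightarrow{d^1}Ne_i\xrightarrow{d^2}Ne_j\to\bigoplus_{k\sim j}Ne_k\to\cdots.$$
Up to signs, $d^0$ and $d^1$ are given by the arrows starting and ending at $i$, respectively. The map $d^2$ is multiplication by a generator of $\operatorname{Soc}(e_i\La)$. For $N=S_j$, the displayed terms are $0,0,0,K,0$, which proves (a).

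For $N=Z$, the first three terms are one-dimensional, $d^0$ is bijective and $d^1=0$. If $d^2\neq0$, then some map $e_i\La\to Z$ is nonzero on the simple socle. It is then injective, and it splits because $e_i\La$ is an injective module. This is impossible, as $Z$ is indecomposable and not projective. So $d^2=0$, and (b) holds for $\Ext^k_\La(S_i,Z)$.

Interchanging $a$ and $a^*$ gives $\La\cong\La^{\op}$. Under this isomorphism, the $K$-dual $DZ$ is the module attached to the opposite orientation of the path, in which $j$ is a source. It is not projective, since $Z$ is not injective. So the same computation applies to $\Ext^k_\La(S_j,DZ)\cong\Ext^k_\La(Z,S_j)$.
\end{proof}

Choose $0\neq\xi\in\Ext^2_\La(Z,S_j)$, and define $Y\in\DDb(\md\La)$ by the triangle
\begin{equation}\label{Y}
S_j[2]\to Y\to Z[1]\xrightarrow{\ \xi[1]\ }S_j[3].
\end{equation}
Its nonzero cohomology modules are $H^{-2}(Y)=S_j$ and $H^{-1}(Y)=Z$.

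\begin{prop}\label{kronecker}
\begin{itemize}
\item[(a)] $Y$ is a brick, and $\Hom(Y,Y[k])=0$ for $k<0$.
\item[(b)] $\Hom(S_i,Y[k])=0=\Hom(Y,S_i[k])$ for $k\leq0$.
\item[(c)] $\dim_K\Hom(S_i,Y[1])=2$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $k\leq0$. From (\ref{Y}) we get an exact sequence
$$\Ext^{k+1}_\La(Z,S_j)\to\Hom(Z[1],Y[k])\to\Ext^k_\La(Z,Z)\to\Ext^{k+2}_\La(Z,S_j).$$
The first term vanishes by Lemma \ref{ext}. The last map is injective, because its source is zero for $k<0$, while for $k=0$ it sends $\mathrm{id}_Z$ to $\xi$. So $\Hom(Z[1],Y[k])=0$, and $\Hom(Y,Y[k])$ embeds into $\Hom(S_j[2],Y[k])$. As $S_j$ is the lowest cohomology of $Y$, the latter space is zero for $k<0$ and is $K$ for $k=0$.

(b), (c) We have $\Hom(Y,S_i[k])=0$ for $k\leq0$, since $Y$ has cohomology in negative degrees only. There is also an exact sequence
\begin{multline*}
\Ext^{k}_\La(S_i,Z)\to\Ext^{k+2}_\La(S_i,S_j)\to\Hom(S_i,Y[k])\\
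\to\Ext^{k+1}_\La(S_i,Z)\to\Ext^{k+3}_\La(S_i,S_j).
\end{multline*}
By Lemma \ref{ext}, both neighbours of the middle term vanish for $k\leq0$. For $k=1$ the sequence reads $0\to K\to\Hom(S_i,Y[1])\to K\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
By Proposition \ref{kronecker}, Lemma \ref{heart} applies to $S_i\oplus Y$. So there is $T\in\dsilt{3}\,\La$ such that $S_i$ and $Y$ lie in $\HH_T\simeq\md\End(T)$. Each nonzero $\zeta\in\Hom(S_i,Y[1])$ defines an exact sequence $0\to Y\to E_\zeta\to S_i\to0$ in $\HH_T$.

Let $f\colon E_\zeta\to E_{\zeta'}$ be a morphism. As $\Hom(Y,S_i)=0$, it induces scalars $\alpha$ on $Y$ and $\beta$ on $S_i$, and $\alpha\zeta=\beta\zeta'$. As $\Hom(S_i,Y)=0$, these scalars determine $f$. Hence each $E_\zeta$ is a brick, and $E_\zeta\not\cong E_{\zeta'}$ unless $\zeta$ and $\zeta'$ are proportional. By Proposition \ref{kronecker} (c), we get infinitely many bricks. By Theorem \ref{general}, $\End(T)$ is not $\tau$-tilting finite and $\dsilt{2}_T\,\La$ is infinite. This set is contained in $\dsilt{4}\,\La$.
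\end{proof}

\begin{cor}\label{finiteness}
For a Dynkin quiver $Q$ and $d\geq1$, the set $\dsilt{d}\,\La$ is finite if and only if $d\leq3$ or $Q$ is of type $A_1$, $A_2$, $A_3$, $D_{2m}$, $E_7$ or $E_8$.
\end{cor}

\begin{proof}
The sets $\dsilt{d}\,\La$ increase with $d$. They are finite for $d\leq3$ by Theorem \ref{bijection}. In the types not listed, they are infinite for $d\geq4$ by Theorem \ref{four}. In the listed types $\La$ is silting-discrete. This is trivial for $A_1$; for $A_2$, $D_{2m}$, $E_7$ and $E_8$ see \cite{AI,AM,AK,AD} and \cite[Example 2.9]{K}; for $A_3$ it is \cite[Theorem 3.1]{K}.
\end{proof}

\begin{remk}
In type $A_3$, the only possible $Z$ is $e_1\La$. Then $\xi$ does not exist and the construction breaks down, as it must. The case $Q=A_3$, $d\geq4$ of Corollary \ref{finiteness} is the only place where we depend on the preprint \cite{K}.

Theorem \ref{four} implies the non-discreteness statement \cite[Theorem A.1]{K}. Kase attributes the idea behind that statement to an AI-generated construction communicated by Mizuno, and reports an independent proof by I.~Enomoto. We have not compared the lengths of the complexes in those proofs with ours.
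\end{remk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further connections}\label{further}
In \cite{M}, the Weyl group also parametrizes all torsion classes in $\md\La$. Equivalently, it parametrizes all $t$-structures on $\DDb(\md\La)$ whose aisle lies between $\DD^{\leq-1}$ and $\DD^{\leq0}$, where $\DD^{\leq0}$ is the standard aisle. We finish by extending this statement by one degree, and by showing that it does not extend further.

We use the following form of Happel--Reiten--Smal{\o} tilting \cite{HRS}, \cite[Proposition 2.3]{W}. For a basic silting complex $P$, the aisles $\UU$ with $\DD_P^{\leq-1}\subset\UU\subset\DD_P^{\leq0}$ correspond bijectively to the torsion classes $\CC$ in $\md\End(P)$ via
\begin{equation}\label{tilt}
\UU=\{N\in\DD_P^{\leq0}\mid\Hom(P,N)\in\CC\}.
\end{equation}
By Lemma \ref{compare} (a), if $\CC$ corresponds to $T\in\dsilt{2}_P\,\La$, then $\UU=\DD_T^{\leq0}$.

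\begin{thm}
Let $Q$ be a Dynkin quiver.
\begin{itemize}
\item[(a)] The map $(v,w)\mapsto\DD^{\leq0}_{T_{v,w}}$ is a bijection from $\Adm W$ to the set of all aisles $\UU$ in $\DDb(\md\La)$ with $\DD^{\leq-2}\subset\UU\subset\DD^{\leq0}$. In particular, all these $t$-structures have length hearts.
\item[(b)] If $Q$ is as in Theorem \ref{four}, then there is an aisle $\UU$ with $\DD^{\leq-3}\subset\UU\subset\DD^{\leq0}$ whose heart is not a length category.
\end{itemize}
\end{thm}

\begin{proof}
(a) By Theorems \ref{general} (a) and \ref{bijection}, the map is well defined and injective. Let $(\UU,\VV)$ be a $t$-structure with heart $\UU\cap\VV$ and $\DD^{\leq-2}\subset\UU\subset\DD^{\leq0}$. Then $\VV\subset\DD^{\geq-2}$. Let $\TT_w$ be the smallest torsion class containing $H^0(U)$ for all $U\in\UU$. By Lemma \ref{compare} (a), we have $\UU\subset\DD_{T_w}^{\leq0}$. For $U\in\UU$ and $V\in\VV$ we have
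$$\Hom_\La(H^0(U),H^{-2}(V))\cong\Hom(U,V[-2])=0,$$
and hence $\Hom_\La(I_w,H^{-2}(V))=0$. By Lemma \ref{compare} (b), $\Hom(T_w,V[k])=0$ for $k\leq-2$. Thus $\VV\subset\DD_{T_w}^{\geq-1}$, or equivalently $\DD_{T_w}^{\leq-1}\subset\UU$. So $\UU$ has the form (\ref{tilt}) with $P=T_w$. Since $B_w$ is $\tau$-tilting finite, $\UU=\DD_T^{\leq0}$ for some $T\in\dsilt{2}_{T_w}\La\subset\dsilt{3}\,\La$. Now Theorem \ref{bijection} gives surjectivity.

(b) Let $P$ be the three-term silting complex of Theorem \ref{four}. By Theorem \ref{general} (c), there is a torsion class $\CC$ in $\md\End(P)$ which is not functorially finite. The aisle $\UU$ given by (\ref{tilt}) lies between $\DD^{\leq-3}$ and $\DD^{\leq0}$. If its heart were a length category, then $\UU=\DD_T^{\leq0}$ for some $T\in\dsilt{2}_P\,\La$ by Theorem \ref{general} (a). Then $\CC=\Fac\Hom(P,T)$ would be functorially finite, a contradiction.
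\end{proof}

\end{document}
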